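\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\Real{\mathbb{R}}
\def\so{\mathfrak{so}}
\def\SO{\mathrm{SO}}
\def\HH{\mathcal{H}}
\def\tr{\mathrm{tr}}
\def\spa{\mathrm{span}}
\def\gr{\mathrm{gr}}
\def\e{\varepsilon}
\def\ph{\varphi}
\def\tl{\tilde\lambda}
\def\sq{^{\otimes2}}

\begin{document}
\title{Regge growth and the uniqueness of the Einstein S-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chowdhury, Gadde, Gopalka, Halder, Janagal and Minwalla conjectured that
general relativity has the only consistent classical S-matrix of
gravitons. As a criterion of consistency they proposed that amplitudes grow
at most like $s^2$ in the Regge limit, and they deduced the conjecture from
this bound for four gravitons in dimension $D\leq6$. We deduce it for any
number of gravitons and all $D\geq4$, imposing the bound on amplitudes of
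all multiplicities. We allow finitely many further particles, massive of any
spin or massless of spin at most one, and we show that none of them is
produced singly by gravitons. The cubic Lovelock term, which passes the
four-point test for $D\geq7$, is excluded at six points.
\end{abstract}

{\bf Mathematical subject codes:} 81U20, 83D05, 81R05

\section*{Introduction}

The tree amplitudes of general relativity have infinitely many deformations
that preserve Lorentz invariance, locality and unitarity. One can add
curvature terms to the action, or couple the curvature to new fields.
S.D.~Chowdhury, A.~Gadde, T.~Gopalka, I.~Halder, L.~Janagal and S.~Minwalla
\cite{Cho} conjectured that a consistent classical gravitational S-matrix is
the Einstein S-matrix if only gravitons are exchanged (their conjecture~3),
and more generally if the exchanged spins are bounded (their conjecture~2).
Both conjectures concern the scattering of any number $n$ of gravitons. The
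criterion of consistency proposed in \cite{Cho} is the {\it classical Regge
growth bound}: amplitudes of normalized states grow at most like $s^2$ at
fixed momentum transfer. For arguments in favour of this bound see
\cite{Cho,Chan,HZ}.

Results are known for $n=3$ and $n=4$. Corrections to the three-graviton
amplitude were excluded in \cite{CEMZ} by causality, and in \cite{KKSZ} by
the Regge bound. In \cite{Cho} all polynomial four-graviton amplitudes were
classified. None of them satisfies the bound in space-time dimension
$D\leq6$, and in these dimensions finitely many exchanged particles do not
help \cite{Cho,Cha}. For $D\geq7$ one polynomial amplitude survives, that of
the cubic Lovelock term. To our knowledge the problem has remained open for
$n\geq5$, and for $n=4$, $D\geq7$.

We treat all $n$ and all $D\geq4$. The Regge limit of an $n$-point amplitude
$A_n$ is the limit in which two of the momenta become large while the other
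$n-2$, which we call the {\it target}, stay fixed. For $n=4$ this is the
limit considered in \cite{Cho}. The coefficient of $s^2$ is an operator
$\delta$ on the space of polarizations of the fast particle. The group of
transverse rotations acts on this space.

Theorem 2 states that {\it if $A_n$ and $A_{2n-2}$ satisfy the Regge bound,
then the operators $\delta$ obtained from $A_n$ commute with the transverse
rotations.}

Theorem 3 states that {\it an amplitude without poles, with at least four
legs of which three are gravitons, is zero if it satisfies the bound and its
operators $\delta$ commute with the transverse rotations.} No classification
of such amplitudes is needed.

From these we obtain the main result, theorem 4 and corollary 1:
{\it if a tree-level S-matrix of the graviton and finitely many matter
particles satisfies the Regge bound, then all its graviton amplitudes are
those of general relativity, and all amplitudes with exactly one matter leg
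vanish.} The last property says that Einstein gravity is a consistent
truncation. Moreover, {\it a deviation in an $n$-point amplitude forces a
violation of the bound in an amplitude with at most $2n-2$ legs.}

The closest earlier argument is that of M.~Kolo\u{g}lu, P.~Kravchuk,
D.~Simmons-Duffin and A.~Zhiboedov \cite{KKSZ}. They showed by a contour
integral that the Regge bound makes two gravitational shock waves commute.
Our lemma 4 extends this from shocks made of one graviton to targets made of
any number of particles. In the proof of theorem 3 we use the complex shifts
of \cite{BCFW}, the use of gauge invariance at large shifts from \cite{AK},
and the inverse soft parametrization of momenta from \cite{ACCK}.

{\bf Remark.} As in \cite{Cho}, the Regge bound is a hypothesis, and we do
not derive it from causality. We impose it for all multiplicities and all
external states. Some condition on higher amplitudes is necessary, since a
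term of fifth order in the curvature does not change $A_4$. Under this
hypothesis we obtain conjecture 3 of \cite{Cho}, and conjecture 2 for the
finite spectra of definition 1. Infinite towers of particles are not
considered.

\section{Preliminaries}

Let $V$ be the complexification of the Minkowski space of dimension $D\geq4$
and signature $(+,-,\dots,-)$, and let $G=\SO(V)$. We write $k\cdot l$ for
the scalar product and $k^2=k\cdot k$. For $\mu\geq0$ put
$Q_\mu=\{k\in V:\,k\neq0,\ k^2=\mu\}$. The space of trace-free symmetric
2-tensors in a space $W$ is denoted by $S^2_0W$. We often use the Hartogs
theorem: on a smooth variety, holomorphic functions extend across
subvarieties of codimension at least two.

{\bf Definition 1.} {\it A spectrum consists of a finite set
$M\subset[0,\infty)$ containing $0$ and a $G$-equivariant algebraic vector
bundle $H$ over $Q=\bigcup_{\mu\in M}Q_\mu$ with the following structures.

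(a) An invariant nondegenerate symmetric pairing
$\langle\,,\rangle:H_k\times H_{-k}\to\C$.

(b) An antilinear involution $H_k\to H_{-\bar k}$, $\psi\mapsto\bar\psi$,
such that $\overline{g\psi}=\bar g\bar\psi$,
$\overline{\langle\psi,\chi\rangle}=\langle\bar\psi,\bar\chi\rangle$, and
$\langle\psi,\bar\psi\rangle>0$ if $k$ is real and $\psi\neq0$.

(c) Over $Q_0$, an orthogonal decomposition $H=H^\gr\oplus H'$ preserved by
$G$ and by the involution. Here $H^\gr_k=S^2_0(k^\bot/\C k)$ with its natural
pairing and conjugation, and rotations of a nondegenerate plane orthogonal
to $k$ act on $H'_k$ with weights in $\{0,\pm1\}$.}

Elements of $H^\gr$ are called {\it gravitons}. The space $H^\gr_k$ is
spanned by the tensors $\e\sq$ with isotropic $\e\in k^\bot$. Elements of
$H'$, and of $H_k$ with $k^2>0$, are called {\it matter}. Fermions are
omitted because they are not exchanged in tree amplitudes of bosons.

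For $n\geq3$ let $X_n$ be the set of $(k_1,\dots,k_n)\in Q^n$ such that
$\sum k_i=0$ and the $k_i$ are not all proportional. The sum of several
points of $Q$ is a submersion to $V$ wherever they are not all proportional.
Hence $X_n$ is smooth of dimension $n(D-1)-D$. An {\it $n$-point function}
is a multilinear form on $H_{k_1}\times\dots\times H_{k_n}$ that depends
rationally on the point of $X_n$.

Put $K_I=\sum_{i\in I}k_i$. A {\it channel} $c$ is an unordered partition
$\{1,\dots,n\}=I\sqcup J$ with $|I|,|J|\geq2$, together with a number
$\mu\in M$. Put $\Delta_c=\mu-K_I^2$.

{\bf Definition 2.} {\it A tree-level S-matrix is a sequence of $n$-point
functions $A_n$, $n\geq3$, with the following properties.

(S1) $A_n$ is $G$-invariant, symmetric in its arguments, and real:
$A_n(\bar\psi_1,\dots,\bar\psi_n)=\overline{A_n(\psi_1,\dots,\psi_n)}$.

(S2) $A_3$ has no poles on $X_3$ and is locally bounded near the triples of
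proportional momenta.

(S3) Let $n\geq4$. Near each point $x\in X_n$ outside a subvariety of
codimension at least two,
$$A_n-\sum_{c:\,\Delta_c(x)=0}R_c/\Delta_c$$
is holomorphic. Here $R_c$ is holomorphic near $x$, and on $\{\Delta_c=0\}$
\begin{equation}
R_c=\sum_a A_{|I|+1}(\psi_I,\chi_a)\,A_{|J|+1}(\chi^a,\psi_J),\label{fact}
\end{equation}
where $\chi_a$ and $\chi^a$ are dual bases of $H_{-K_I}$ and $H_{K_I}$.}

In (S3) it is understood that the two shorter configurations lie in
$X_{|I|+1}$ and $X_{|J|+1}$ and that the two factors are holomorphic there.
Then $K_I\neq0$ and $K_I$ is a submersion at $x$, so $d\Delta_c(x)\neq0$.
By the Hartogs theorem $A_n$ is holomorphic wherever no $\Delta_c$ vanishes.
These are the usual properties of the tree diagrams of a real local
Lagrangian. The number of derivatives is not restricted, and parity
invariance is not assumed.

\medskip
We now define the Regge limit. Fix real isotropic vectors $p,q$ with
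$p\cdot q=1$, and put $E=\spa(p,q)^\bot$. Let $B\subset G$ be the group
generated by the null rotations $\exp(p\wedge e)$, $e\in E$, and the boosts
$$b_z:\quad q\mapsto zq,\quad p\mapsto z^{-1}p,\quad b_z|_E=\mathrm{id}.$$
It acts simply transitively on $\{k\in Q_\mu:\,p\cdot k\neq0\}$. Let
$\HH_\mu$ be the space of $B$-invariant sections of $H$ over this set, and
put $\HH=\bigoplus_{\mu\in M}\HH_\mu$. This is the light-cone trivialization
of $H$. The gravitons form a subspace $S^2_0E\subset\HH_0$. Here the class
of $\e\in k^\bot$ corresponds to the $E$-component of
$\e-\frac{p\cdot\e}{p\cdot k}k$.

For $\ph,\chi\in\HH_\mu$ the number
$\langle\ph,\chi\rangle=\langle\ph(k),\chi(-k)\rangle$ does not depend on
$k$. We declare different $\HH_\mu$ orthogonal and put
$\bar\ph(k)=\overline{\ph(-\bar k)}$. Then $\langle\ph,\bar\chi\rangle$ is a
positive definite Hermitian product on the finite-dimensional space $\HH$.
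The group $\SO(E)$ normalizes $B$, so it acts on $\HH$. Its real elements
act by unitary operators.

Fix the numbers $\mu_i=k_i^2$ and put
$$K=k_3+\dots+k_n,\qquad w=\frac1{p\cdot k_1},\qquad u=wk_1.$$
Then $u=q+y+\frac12(\mu_1w^2-y^2)p$ with $y\in E$, and the condition
$k_2^2=\mu_2$ becomes
\begin{equation}
2u\cdot K=w(\mu_2-\mu_1-K^2).\label{shell}
\end{equation}
This equation defines a hypersurface in the space of all
$(w,y,k_3,\dots,k_n)$. Let $\partial_n$ be the set of its points with $w=0$
and $K\notin\C u$. This set does not depend on $\mu_1,\mu_2$. At a point of
$\partial_n$ the $y$-derivatives of $u$ span $u^\bot$ modulo $u$, so the
$y$-derivative of $u\cdot K$ is not zero. Hence the hypersurface is smooth
there and $w$ is a local coordinate. Nearby points with $w\neq0$ belong to
$X_n$. The null rotations translate $y$, so it is enough to consider the set
$\Sigma_n\subset\partial_n$ where $u=q$.

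We call a point of $\partial_n$ {\it general} if $u\cdot K_S\neq0$ for all
nonempty proper subsets $S\subset\{3,\dots,n\}$, and $K_S^2\notin M$ for all
subsets with $|S|\geq2$. We have $w(k_1+K_S)^2=2u\cdot K_S+O(w)$. Therefore
no $\Delta_c$ vanishes near a general point.

{\bf Definition 3.} {\it An $n$-point function $A$, $n\geq4$, satisfies the
Regge bound if for all $\ph_1\in\HH_{\mu_1}$, $\ph_2\in\HH_{\mu_2}$ the form
$$w^2A(\ph_1(k_1),\ph_2(k_2),\psi_3,\dots,\psi_n)$$
extends holomorphically to the general points of $\partial_n$. If
$\psi=(\psi_3,\dots,\psi_n)$ lies over a general point of $\Sigma_n$, we call
$\psi$ a target and write the value of the extension as
$\langle\delta(\psi)\ph_1,\ph_2\rangle$, where
$\delta(\psi)\in\mathrm{End}\,\HH$.}

In this limit $t=K^2$ is fixed and $s=(k_1+k_3)^2$ is of order $1/w$. At
real momenta the trivialization is unitary, and real points are Zariski dense
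in $\partial_n$ by the next lemma. So definition 3 says exactly that
amplitudes of normalized states are $O(s^2)$ at generic physical momenta.

{\bf Lemma 1.} {\it Let $n\geq4$.}\\
(I) {\it For fixed masses the general points are dense in $\Sigma_n$, and
they form a Zariski open subset of a vector space defined over $\Real$.}\\
(II) {\it The function $k_1\cdot k_2$ is not constant on any component of
$X_n$.}

Proof. (I) Put $a_i=q\cdot k_i$. The set $\Sigma_n$ is open in the
hypersurface $\sum_{i\geq3}a_i=0$ of $\prod_{i\geq3}Q_{\mu_i}$. The part
where some $a_i$ vanishes has codimension two in the product. Elsewhere
\begin{equation}
k_i=a_ip+e_i+\frac{\mu_i-e_i^2}{2a_i}\,q\label{coord}
\end{equation}
with arbitrary $e_i\in E$. For $|S|\geq2$ the function $K_S^2$ contains the
terms $2e_i\cdot e_j$, so it is not constant.

(II) The set where two given momenta are proportional is nowhere dense.
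Indeed, if the other momenta are not all proportional, then the projection
to the given pair is a submersion. If they are all proportional, then each
of the two groups has zero sum. Such points form a set of dimension at most
$2D+n-6<\dim X_n$. Now at a critical point of $k_1\cdot k_2$ there is a
Lagrange multiplier $v\in V$ with $k_2+v\in\C k_1$ and
$v\in\C k_3\cap\C k_4$. Hence $k_3,k_4$ or $k_1,k_2$ are proportional.
$\Box$

For $n=3$ and a graviton target the bound is automatic.

{\bf Lemma 2.} {\it If $\psi_3$ is a graviton, then
$w^2A_3(\ph_1(k_1),\ph_2(k_2),\psi_3)$ extends holomorphically to
$\partial_3$. For the target $p\sq$ with isotropic momentum $e\in E$,
$e\neq0$, we have
\begin{equation}
\langle\delta(p\sq)\ph_1,\ph_2\rangle=A_3(\ph_1(l_1),\ph_2(l_2),p\sq),
\label{three}
\end{equation}
where $l_1=q+\frac12\mu_1p$, $l_3=e+\frac12(\mu_2-\mu_1)p$ and
$l_2=-l_1-l_3$.}

Proof. We may assume that $y=0$. Write $k_3=aq+e+a'p$. By \eqref{shell},
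$$b_wk_1=l_1,\qquad b_wk_3=waq+e+\tfrac12(\mu_2-\mu_1-\mu_1wa)p.$$
On $\Sigma_3$ we have $e\neq0$, so these formulas define a map to $X_3$ that
is holomorphic at $w=0$. For $\e\in V$ the vector $wb_w\e$ is holomorphic in
$w$ and equals $(q\cdot\e)p$ at $w=0$. It remains to use the invariance of
$A_3$, $\ph_1$ and $\ph_2$ under $b_w$. $\Box$

From now on a target with one particle is always a graviton.

{\bf Lemma 3.} {\it The operator $\delta(\psi)$ obtained from $A_n$ is
symmetric with respect to $\langle\,,\rangle$. Its Hermitian adjoint is
$\delta(\bar\psi)$, and $\delta(g\psi)=g\delta(\psi)g^{-1}$ for
$g\in\SO(E)$.}

Proof. Exchanging $k_1$ and $k_2$ does not change the limit point, and it
replaces $w$ by $-w/(1+w\,p\cdot K)$. The map $k_i\mapsto-\bar k_i$ replaces
$(w,u)$ by $(-\bar w,\bar u)$. The group $\SO(E)$ fixes $p$ and $q$. Now all
three statements follow from (S1). $\Box$

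Note that every symmetric $\SO(E)$-invariant bilinear form on $S^2_0E$ is a
multiple of $\langle\,,\rangle$. For $D\geq5$ this module is irreducible, and
for $D=4$ it is the sum of two lines of weights $\pm2$.

For $\kappa\in\Real$ let $A^\kappa$ be the tree-level S-matrix of the
Einstein--Hilbert action. It has $H=H^\gr$ and $A^\kappa_3=\kappa Y$, where
$$Y(\e_1\sq,\e_2\sq,\e_3\sq)=\big((\e_1\cdot\e_2)(\e_3\cdot k_1)
+(\e_2\cdot\e_3)(\e_1\cdot k_2)+(\e_3\cdot\e_1)(\e_2\cdot k_3)\big)^2.$$
The number $\kappa^2$ is proportional to Newton's constant, and $A^0=0$.
We need the following result of N.~Arkani-Hamed and J.~Kaplan
\cite[section 2.7]{AK}.

{\bf Theorem 1.} {\it Let $D\geq4$, $n\geq4$. Replace $k_1,k_2$ by $k_1+zu$,
$k_2-zu$, where $u$ is isotropic and orthogonal to $k_1,k_2$, and the data
are otherwise generic. Then $A_n^\kappa$ is the contraction of the
polarization tensors of the first two gravitons with a tensor that is
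$O(z^2)$ as $z\to\infty$.}

Each general point of $\partial_n$ is the end of such a line. Indeed, since
$K^2\neq0$, there is an isotropic $k_1\in u^\bot$ with $2k_1\cdot K=-K^2$.
Along the line $zw\to1$, and the light-cone polarization tensors are
bounded. Thus $A^\kappa_n$ satisfies the Regge bound for all $n\geq4$.

\section{Main results}

Throughout, $D\geq4$ and the spectrum is arbitrary.

{\bf Theorem 2.} {\it Let $A$ be a tree-level S-matrix and $n\geq3$. Suppose
that $A_{2n-2}$ satisfies the Regge bound, and that so does $A_n$ if
$n\geq4$. Then for every target $\psi$ with $n-2$ particles the operator
$\delta(\psi)$ commutes with $\SO(E)$.}

{\bf Theorem 3.} {\it Let $n\geq4$, and let $C$ be a $G$-invariant $n$-point
function without poles on $X_n$, whose first three arguments are gravitons
and which is symmetric in them. Suppose that $C$ satisfies the Regge bound
and that its operators $\delta(\psi)$ on $S^2_0E$ are scalar. Then $C=0$.}

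For $D=4$ the isotropic planes of $V$ form two families, which are exchanged
by complex conjugation. Accordingly $H^\gr=H^+\oplus H^-$. Multiplication by
$e^{\pm i\tau}$ on $H^\pm$, $\tau\in\Real$, is an automorphism of the
spectrum. We call it a {\it change of helicity phase}.

{\bf Theorem 4.} {\it Let $A$ be a tree-level S-matrix and $N\geq3$. Suppose
that $A_n$ satisfies the Regge bound for $4\leq n\leq2N-2$. Then}\\
(I) {\it for $n\leq N$, the amplitude $A_n$ vanishes if one argument is
matter and the others are gravitons;}\\
(II) {\it there is $\kappa\in\Real$ such that, after a change of helicity
phase if $D=4$, we have $A_n=A_n^\kappa$ on gravitons for all $n\leq N$.}

The number $\kappa$ and the phase are found from $A_3$ alone. Letting
$N\to\infty$ we obtain

{\bf Corollary 1.} {\it If all amplitudes of a tree-level S-matrix satisfy
the Regge bound, then its graviton amplitudes are those of general
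relativity, and its amplitudes with exactly one matter leg vanish.}

Together with theorem 1 this gives

{\bf Corollary 2.} {\it A tree-level S-matrix of gravitons alone satisfies
the Regge bound if and only if it is one of the Einstein S-matrices
$A^\kappa$, up to a change of helicity phase if $D=4$.}

\section{Proof of the results}

\subsection{Proof of theorem 2}

{\bf Lemma 4.} {\it Let $\psi$ and $\psi'$ be targets over the same
irreducible component of $\Sigma_n$. Then
$[\delta(\psi),\delta(\bar\psi')]=0$.}

Proof. Put $m=2n-2$ and $\{3,\dots,m\}=I\sqcup J$, where $I$ labels the
particles of $\psi$ and $J$ those of $\bar\psi'$. Fix
$\ph_1\in\HH_{\mu_1}$ and $\ph_2\in\HH_{\mu_2}$, and put
$\sigma=\mu_1+\mu_2-2K_I\cdot K_J$. By continuity we may assume that

(a) $q\cdot K_S\neq0$ for all $S\subset I\cup J$ other than
$\emptyset,I,J,I\cup J$;

(b) $K_S^2\notin M$ for all $S\subset I\cup J$ with $|S|\geq2$;

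(c) $\sigma$ is not a sum of two elements of $M$.

\noindent Indeed, the momenta range over an irreducible variety, and none of
these conditions fails identically. For $n\geq4$ this is clear from
\eqref{coord}. For $n=3$ we have $K_I\cdot K_J=-e\cdot\bar e'$, where $e$ and
$e'$ range over the same component of the punctured isotropic cone of $E$.
This function is not constant, since $e\cdot\bar e\neq0$.

The two targets together define a point $x\in\Sigma_m$. Near $x$ consider the
holomorphic functions
$$\alpha=w(k_1+K_I)^2=2u\cdot K_I+w(\mu_1+K_I^2),\qquad
\beta=w(k_1+K_J)^2.$$
Equation \eqref{shell} reads $\alpha+\beta=w\sigma$. Since
$K_I,K_J\notin\C q$, we can change $u\cdot K_I$ and $u\cdot K_J$
independently to first order by moving one momentum in each target. Hence
$w$ and $\alpha$ are part of a system of local coordinates at $x$. We keep
the remaining coordinates fixed, and we extend $\psi$ and $\bar\psi'$ to
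local holomorphic sections. Then
$A_m(\ph_1(k_1),\ph_2(k_2),\psi,\bar\psi')$ becomes a function
$F(w,\alpha)$.

Let $\rho>0$ be small. The points with $w=0$ and $|\alpha|=\rho$ are general
points of $\partial_m$. The Regge bound gives
\begin{equation}
\oint_{|\alpha|=\rho}F(w,\alpha)\,d\alpha=O(w^{-2}).\label{contour}
\end{equation}

Let $w\neq0$ be small. By (a) and (b), the only functions $\Delta_c$ that
vanish in the disc $|\alpha|\leq\rho$ are $\mu-\alpha/w$ and $\mu-\beta/w$,
$\mu\in M$. By (c), no two of them vanish together. So $\Delta_cA_m$ is
holomorphic along $\{\Delta_c=0\}$ by the Hartogs theorem, and
\eqref{fact} holds there by continuity. We have
$\partial\beta/\partial\alpha=-1+O(w)$. Hence each of these functions has one
simple zero in the disc, at $\alpha=O(w)$. Denote the values of \eqref{fact}
at these zeros by $R_\mu$ and $R'_\mu$ respectively. By \eqref{contour},
\begin{equation}
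-w\sum_{\mu\in M}R_\mu+w\sum_{\mu\in M}(1+O(w))R'_\mu=O(w^{-2}).\label{res}
\end{equation}

Put $P=k_1+K_I$, and let $\chi_a,\chi^a$ be dual bases of $\HH_\mu$. Then
$$R_\mu=\sum_aA_n(\ph_1(k_1),\chi_a(-P),\psi)\,
A_n(\chi^a(P),\ph_2(k_2),\bar\psi').$$
As $w\to0$ we have $wk_1\to q$ and $wP\to q$. So both factors are in the
Regge limit, and
$$w^4\sum_\mu R_\mu\to\langle\delta(\bar\psi')\delta(\psi)\ph_1,\ph_2\rangle.$$
In the same way each $w^4R'_\mu$ has a limit, and
$$w^4\sum_\mu R'_\mu\to\langle\delta(\psi)\delta(\bar\psi')\ph_1,\ph_2\rangle.$$
Multiplying \eqref{res} by $w^3$, we see that the two limits are equal.
$\Box$

Put $\delta=\delta(\psi)$. The group $\SO(E)$ is connected, so it preserves
each component of $\Sigma_n$. By lemmas 3 and 4,
$[g\delta g^{-1},\delta^*]=0$ for all $g\in\SO(E)$. Hence
$[\delta^*,[\xi,\delta]]=0$ for all $\xi\in\so(E)$. If $\xi$ is real, then it
is skew-Hermitian on $\HH$, so $[\xi,\delta]^*=[\xi,\delta^*]$. Therefore
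$$\tr\big([\xi,\delta][\xi,\delta]^*\big)
=\tr\big(\xi\,[\delta^*,[\xi,\delta]]\big)=0.$$
Thus $[\xi,\delta]=0$ for all real $\xi$, and theorem 2 follows. $\Box$

\subsection{Proof of theorem 3}

Since $C$ has no poles, lemma 1 and the Hartogs theorem show that $w^2C$
extends holomorphically to all points of $\partial_n$. By continuity its
values on $\Sigma_n$ are multiples of $\langle\ph_1,\ph_2\rangle$. We use
this in the following form.

Let $u\neq0$ be isotropic and orthogonal to $k_1,k_2$, and let
$k_1+k_2\notin\C u$. Put $k_1(z)=k_1+zu$, $k_2(z)=k_2-zu$, and keep the other
arguments fixed. Suppose that tensors $\theta_i(z)\in S^2_0(k_i(z)^\bot)$
have limits $\theta_i$ as $z\to\infty$. Then
\begin{equation}
\langle\theta_1,\theta_2\rangle=0\quad\text{implies}\quad
C(\theta_1(z),\theta_2(z),\dots)=o(z^2),\label{small}
\end{equation}
where $\langle\theta_1,\theta_2\rangle$ is the full contraction. To see
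this, move $u$ to $q$ by an element of $G$. The light-cone components of
$\theta_i(z)$ then tend to the image of $\theta_i\in S^2(q^\bot)$ in $S^2E$,
and the projection $q^\bot\to E$ preserves scalar products.

By lemma 1 it is enough to prove that $C$ vanishes at a point where
$k_i\cdot k_j\neq0$ for $1\leq i<j\leq3$. Fix such a point, and fix
$\psi_4,\dots,\psi_n$, which we omit from the notation. The space
$T_{ij}=\spa(k_i,k_j)^\bot$ is identified with both $k_i^\bot/\C k_i$ and
$k_j^\bot/\C k_j$. Its scalar product gives the nondegenerate pairing
$$f_{ij}=\e_i\cdot\e_j-\frac{(\e_i\cdot k_j)(\e_j\cdot k_i)}{k_i\cdot k_j}.$$

{\bf Lemma 5.} {\it Let $\e\in T_{12}$ be a nonzero isotropic vector and
$\theta\in S^2_0(T_{12}\cap\e^\bot)$. Then $C(\e\sq,\theta,\psi_3)=0$.}

Proof. Take $u=\e$. For all $z\in\C$ the shifted momenta form a point of
$X_n$, and $\e\sq$ and $\theta$ are gravitons with momenta $k_1(z)$ and
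$k_2(z)$. So $f(z)=C(\e\sq,\theta,\psi_3)$ is a polynomial in $z$. Modulo
$k_1(z)$ we have $\e=-k_1/z$, hence $f(z)=z^{-2}C(k_1\sq,\theta,\psi_3)$.
Since $\langle k_1\sq,\theta\rangle=0$, \eqref{small} gives $f(z)\to0$ as
$z\to\infty$. Thus $f=0$. $\Box$

The vectors $k_1,k_2,k_3$ span a nondegenerate 3-dimensional space. Include
it in a nondegenerate 4-dimensional subspace of $V$, and identify the latter
with $\C^2\otimes\C^2$ so that
$$(\lambda\otimes\tl)\cdot(\lambda'\otimes\tl')
=\det(\lambda,\lambda')\det(\tl,\tl').$$
For $k=\lambda\otimes\tl\neq0$ put
$$\e^+(\lambda,\tl)=\frac{\nu\otimes\tl}{\det(\nu,\lambda)}.$$
Modulo $k$ this vector does not depend on $\nu$. Write
$k_i=\lambda_i\otimes\tl_i$ and $\e_i^+=\e^+(\lambda_i,\tl_i)$.

{\bf Lemma 6.} $C((\e_1^+)\sq,(\e_2^+)\sq,(\e_3^+)\sq)=0$.

Proof. The spinors $\tl_2,\tl_3$ are independent, so
$k_1+k_2+k_3=\rho_2\otimes\tl_2+\rho_3\otimes\tl_3$. Here $\rho_j\neq0$,
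because $\rho_j-\lambda_j\in\C\lambda_1$. For
$(\lambda,x,y)\in\C^2\times\C\times\C$ consider the three momenta
$$\lambda\otimes(x\tl_2+y\tl_3),\qquad(\rho_2-x\lambda)\otimes\tl_2,\qquad
(\rho_3-y\lambda)\otimes\tl_3.$$
Their sum is constant, and the given triple belongs to this family. Outside
the four subsets $\lambda=0$, $x=y=0$, $\rho_2=x\lambda$ and
$\rho_3=y\lambda$ they define a point of $X_n$. Let $f(\lambda,x,y)$ be the
value of $C$ at this point on the three gravitons $(\e^+)\sq$ formed from the
displayed spinors. The four subsets have codimension two, so $f$ is a
polynomial on $\C^4$.

The substitution $(\lambda,x,y)\mapsto(\lambda/t,tx,ty)$ preserves the
momenta and multiplies $\e_1^+$ by $t^2$. Hence it multiplies $f$ by $t^4$.
So every monomial of $f$ has total degree at least 4 in $x$ and $y$.

Now let $x\to\infty$ with generic fixed $\lambda$ and $y$. This is a shift of
the first two momenta with $u=\lambda\otimes\tl_2$. We have $\e_1^+/x\to e$
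and $x\e_2^+\to-e$, where $e=\nu\otimes\tl_2/\det(\nu,\lambda)$ is isotropic.
The factors $x$ cancel in $C$, and \eqref{small} gives $f=o(x^2)$. Thus $f$
has degree at most 1 in $x$. By symmetry it has degree at most 1 in $y$.
Therefore $f=0$. $\Box$

Suppose that $D=4$. Each space $k_i^\bot/\C k_i$ has two isotropic lines.
They are spanned by $\e_i^+$ and by the vector $\e_i^-$ obtained by
exchanging the roles of the two factors $\C^2$. In $T_{12}$ both $\e_1^+$ and
$\e_2^-$ are represented by multiples of $\lambda_2\otimes\tl_1$. By lemma 5
and symmetry, $C$ vanishes unless the three signs are equal. The two
remaining cases are lemma 6 and its mirror image.

Suppose that $D\geq5$. The isotropic lines of $k_i^\bot/\C k_i$ form a smooth
irreducible projective quadric. Fix generic isotropic $\e_2$ and $\e_3$. The
function $C(\e_1\sq,\e_2\sq,\e_3\sq)$ of $\e_1$ is the restriction of a
quadratic form on $T_{12}$ to the isotropic cone. By lemma 5, with the first
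two arguments exchanged, this form is a multiple of the scalar product on the
hyperplane $f_{12}=0$. Hence on the cone it is the product of $f_{12}$ and a
linear form. The same holds for $f_{13}$.

The hyperplanes $f_{12}=0$ and $f_{13}=0$ are tangent to the quadric at two
generic points, so their sections have no common component. Hence
$C/(f_{12}f_{13})$ is a regular function on the projective quadric, and it
does not depend on $\e_1$. By symmetry,
$$C(\e_1\sq,\e_2\sq,\e_3\sq)=c\,f_{12}f_{13}f_{23},$$
where $c$ does not depend on $\e_1,\e_2,\e_3$. In $T_{ij}$ the vectors
$\e_i^+$ and $\e_j^+$ are represented by nonzero multiples of
$\lambda_j\otimes\tl_i$ and $\lambda_i\otimes\tl_j$, so $f_{ij}\neq0$ on
them. Lemma 6 gives $c=0$. $\Box$

\subsection{Proof of theorem 4 for $N=3$}

Let $k\in Q$ and let $r$ be an isotropic vector with $r\cdot k\neq0$. Then
$r^\bot/\C r\simeq\spa(r,k)^\bot$. In this way the group $\SO(r^\bot/\C r)$
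acts on $H_k$.

{\bf Lemma 7.} {\it Let $(k_1,k_2,k_3)\in X_3$ and $k_3^2=0$. Let
$r\in k_3^\bot$ be isotropic, $r\notin\C k_3$, $r\cdot k_1\neq0$. Then the
form $A_3(\cdot,\cdot,r\sq)$ on $H_{k_1}\times H_{k_2}$ is invariant under
$\SO(r^\bot/\C r)$. On gravitons it is a multiple of the natural pairing of
$S^2_0(r^\bot/\C r)$.}

Proof. Using $G$ we make $r=p$. Using $B$, which only rescales $p$, we make
$k_1=l_1$. Then $k_3=l_3$ for some $e\neq0$, in the notation of lemma 2. Now
apply \eqref{three}, theorem 2 and lemma 3. $\Box$

Let the first and the third arguments of $A_3$ be gravitons.

Suppose that $k_2^2>0$. Then $k_1\cdot k_3\neq0$. Put
$T=\spa(k_1,k_3)^\bot$, and let $\e\in T$ be a nonzero isotropic vector. For
$t\neq0$ the vector $r_t=k_3+t\e$ satisfies the conditions of lemma 7, and
$r_t\sq=t^2\e\sq$ in $H^\gr_{k_3}$. So $A_3(\cdot,\cdot,\e\sq)$ is invariant
under $\SO(r_t^\bot/\C r_t)$. By continuity this is true for $t=0$ as well,
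and then the group acts on both $H_{k_1}$ and $H_{k_2}$ as $\SO(T)$. Take
$g\in\SO(T)$ with $g\e=2\e$. Using first (S1) and then this invariance, we
get
$$A_3(\psi_1,\psi_2,\e\sq)=4A_3(g\psi_1,g\psi_2,\e\sq)
=4A_3(\psi_1,\psi_2,\e\sq).$$
Thus the amplitude vanishes.

Suppose that $k_2^2=0$. The momenta span an isotropic plane $\Pi$. Let $r$ be
as in lemma 7. By definition 1, the modules $H'_k$ and $H^\gr_k$ have no
common constituent. Hence
\begin{equation}
A_3(\psi_1,\psi_2,r\sq)=0\quad\text{for }\psi_2\in H'.\label{mat}
\end{equation}
For three gravitons choose $\e_1$ and $\e_2$ orthogonal to $r$. Lemma 7 gives
\begin{equation}
A_3(\e_1\sq,\e_2\sq,r\sq)=c\,(\e_1\cdot\e_2)^2(r\cdot k_1)^2
=c\,Y(\e_1\sq,\e_2\sq,r\sq).\label{ein}
\end{equation}
Here $c$ is a $G$-invariant function of $(k_1,k_3,r)$, and we may normalize
$r\cdot k_1=1$. By Witt's theorem such triples form one orbit of
$\mathrm{O}(V)$. Each of them lies in a nondegenerate 4-dimensional subspace.
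So they form one $G$-orbit if $D\geq5$. If $D=4$ they form two orbits,
according to the family of $\Pi$.

If $D\geq5$, then the admissible tensors $r\sq$ span $H^\gr_{k_3}$. So
\eqref{mat} and \eqref{ein} prove (I) and (II) with $\kappa=c$, which is real
by (S1).

Let $D=4$, and let $c_\pm$ be the two values of $c$. Let $F$ be $A_3$ if
$\psi_2\in H'$, and $A_3-c_\pm Y$ if $\psi_2$ is a graviton. By \eqref{mat},
\eqref{ein} and symmetry, $F$ can be nonzero only when the polarization
vectors of the first and the third gravitons lie in $\Pi$. This case is
excluded by the usual scaling argument, cf.~\cite{BC}. We may assume that
$\Pi=\spa(q,e)$ with $e\in E$, and that $p\cdot k_i\neq0$. Let
$g_t\in\SO(E)$ satisfy $g_te=te$. Put $\ph_1=\ph_3=e\sq$, and let
$g_t\ph_2=t^h\ph_2$, where $|h|\leq2$. Then
$$F(\ph_1(k_1),\ph_2(k_2),\ph_3(k_3))
=t^{4+h}F(\ph_1(g_tk_1),\ph_2(g_tk_2),\ph_3(g_tk_3)).$$
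As $t\to0$ we have $g_tk_i\to(p\cdot k_i)q\neq0$, and the right-hand side
tends to zero by (S2). Thus $F=0$.

Finally, $c_-=\bar c_+$ by (S1). The form $Y$ vanishes if all three
polarization vectors lie in $\Pi$. By the formula for $Y$ in \eqref{ein}, it
is nonzero only if exactly one of them does. Hence a change of helicity phase
multiplies $c_+$ and $c_-$ by opposite phases $e^{\mp i\tau}$, and we can
achieve $c_+=c_-=\kappa\in\Real$. $\Box$

\subsection{Proof of theorem 4 for $N\geq4$}

Fix $\kappa$ and the helicity phase as in section 3.3. Let $4\leq n\leq N$,
and suppose that (I) and (II) hold for amplitudes with fewer than $n$ legs.
By theorem 2 and lemma 3, the form $\langle\delta(\psi)\ph_1,\ph_2\rangle$
obtained from $A_n$ is a multiple of $\langle\ph_1,\ph_2\rangle$ on
$S^2_0E$. By theorems 1 and 2 the same is true for $A^\kappa_n$.

(I) Let $C$ be the part of $A_n$ in which the last argument is matter and the
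others are gravitons. Consider \eqref{fact} with $n\in J$, and choose the
basis so that each $\chi_a$ is a graviton or matter. If $\chi_a$ is matter,
then the first factor vanishes by induction. If $\chi_a$ is a graviton, then
so is $\chi^a$, and the second factor vanishes by induction. So every $R_c$
vanishes on $\{\Delta_c=0\}$. Since $d\Delta_c\neq0$, (S3) and the Hartogs
theorem show that $C$ has no poles on $X_n$. As $n-1\geq3$, theorem 3 gives
$C=0$.

(II) Let $C=A_n-A_n^\kappa$, where all arguments are gravitons. By (I), only
gravitons $\chi_a$ contribute to \eqref{fact}. By induction their
contributions to $A_n$ and to $A_n^\kappa$ are equal. As above, $C$ has no
poles, and theorem 3 gives $C=0$. $\Box$

\section{Examples}

Let $L_\ell$ be the Lovelock term of order $\ell\geq3$ in the curvature
\cite{Lo}, and let $D\geq2\ell+1$. Add $\gamma L_\ell$, $\gamma\neq0$, to the
Einstein--Hilbert Lagrangian, and put $n=\ell+1$. In the expansion around
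flat space the part of $L_\ell$ of order $\ell$ is a divergence \cite{Zu}.
So $A_m=A_m^\kappa$ for $m<n$. The difference $A_n-A_n^\kappa$ is a nonzero
multiple of the Gram determinant
$$\Gamma=(\e_1\wedge\dots\wedge\e_n\wedge k_1\wedge\dots\wedge k_{n-1})^2,$$
see \cite{Cho} for $\ell=3$. It is not identically zero, because
$D\geq2n-1$.

We have $k_1\wedge k_2=-w^{-1}u\wedge K$, hence $\Gamma=O(w^{-2})$. Thus all
amplitudes with at most $n$ legs satisfy the Regge bound. Suppose that
$A_{2n-2}$ satisfies it too. Then by theorems 1 and 2 the operators $\delta$
of $\Gamma$ are scalar, and theorem 3 gives $\Gamma=0$. This contradiction
shows that $A_{2\ell}$ grows at least like $s^3$.

\vskip 0.3cm
{\bf Table 1.} Lovelock terms and the Regge bound

\vskip 0.3cm
\begin{tabular}{|c|c|c|c|}
\hline
order & dimension & first changed amplitude & amplitude that\\
 & & (satisfies the bound) & violates the bound\\ \hline
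$3$ & $D\geq7$ & $A_4$ & $A_6$\\ \hline
$4$ & $D\geq9$ & $A_5$ & $A_8$\\ \hline
$\ell$ & $D\geq2\ell+1$ & $A_{\ell+1}$ & $A_{2\ell}$\\ \hline
\end{tabular}
\vskip 0.4cm

The first line is the case left open in \cite{Cho}. The functions $\Gamma$
also show that the condition on $\delta$ in theorem 3 cannot be dropped. For
each $n\geq4$ and $D\geq2n-1$, the bound on the amplitudes with at most $n$
legs does not determine $A_n$.

Finiteness of the spectrum enters through the finite sum of residues
\eqref{res} and through the trace at the end of section 3.1. In string theory
the spectrum is infinite. There the four-graviton amplitude satisfies the
Regge bound at physical momenta and differs from that of general relativity
\cite{Cho}, and the massive states restore the commutativity of shocks
\cite{KKSZ}.

\end{document}
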